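\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\cl}{\mathit{cl}}

\begin{document}
\begin{center}
{\LARGE Induced paths, wounded subgraphs and\\[1mm]
Hamiltonicity of claw-free graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
The \textit{wounded} $W$ is a triangle with paths of length one and two
attached at two different vertices. \v{C}ada, Li, Ning and Zhang asked
whether a $2$-connected claw-free graph of order $n$ must be hamiltonian
when all endvertices of its induced copies of $S$ have degree at least
$(n-2)/3$, where $S$ is the path $P_6$, the net or $W$. Chiba and Fujisawa
settled the case of the net. We give a positive answer in the two remaining
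cases, for every $n$. This completes the list of connected graphs $S$ with
this property.
\end{abstract}

\section{Introduction}
\label{intro}

Large degrees and forbidden induced subgraphs are two standard sources of
sufficient conditions for a graph to be hamiltonian. They can be combined by
allowing a given subgraph to occur, while asking that certain vertices of
each copy have large degree. Problem \ref{prob} below proposes such a
combination of Theorems \ref{MS} and \ref{pairs}.

A graph is \textit{claw-free} if none of its induced subgraphs is $K_{1,3}$.
We write $P_k$ for the path on $k$ vertices. Attaching one pendant edge at
one, two or three vertices of a triangle gives $Z_1$, the \textit{bull} $B$
and the \textit{net} $N$, respectively. The \textit{wounded} $W$ arises from
$B$ by subdividing one pendant edge. An \textit{endvertex} of a graph is a
vertex of degree one in that graph.

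\begin{prob}[\v{C}ada, Li, Ning and Zhang {\cite[Problem 1]{CLNZ}}]
\label{prob}
Let $S\in\{P_6,N,W\}$, and let $G$ be a $2$-connected claw-free graph of
order $n$. Suppose that $d_G(v)\ge\frac{n-2}{3}$ whenever $v$ is an
endvertex of an induced copy of $S$ in $G$. Must $G$ be hamiltonian?
\end{prob}

\begin{thm}[Matthews and Sumner \cite{MS}]
\label{MS}
Every $2$-connected claw-free graph with $n$ vertices and minimum degree at
least $\frac{n-2}{3}$ is hamiltonian.
\end{thm}

\begin{thm}[\cite{Be,BV,DGJ}]
\label{pairs}
For $S\in\{P_6,N,W\}$, every $2$-connected claw-free graph without an
induced copy of $S$ is hamiltonian.
\end{thm}

A standard example shows that the bound cannot be lowered. Take three
disjoint copies of $K_m$, where $m\ge3$, choose two vertices $a_i,b_i$ in
the $i$th copy, and add the triangles $a_1a_2a_3$ and $b_1b_2b_3$. The
resulting graph is $2$-connected, claw-free and non-hamiltonian. It has
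$n=3m$ vertices and minimum degree $\frac{n-3}{3}$.

The corresponding statement for $S=Z_1$ is due to Fujisawa and Yamashita
\cite{FY}. \v{C}ada et al.\ \cite{CLNZ} proved all three cases of Problem
\ref{prob} with $\frac{n+3}{3}$ in place of $\frac{n-2}{3}$. The case $S=N$
is a conjecture of Broersma \cite{Br}, and it was proved by Chiba and
Fujisawa \cite{CF}. To our knowledge, the bound $\frac{n+3}{3}$ has remained
the best one for $P_6$ and $W$.

We settle both cases by proving the following stronger statement.

\begin{thm}
\label{main}
Let $G$ be a $2$-connected non-hamiltonian claw-free graph of order $n$.
Then $G$ has three pairwise nonadjacent vertices $v_0,v_1,v_2$ such that
\[
d_G(v_0)+d_G(v_1)+d_G(v_2)\le n-3,
\]
and each $v_i$ is both an endvertex of an induced $P_6$ and an endvertex of
an induced $W$.
\end{thm}

Thus the degree bound is needed only at vertices that are endvertices of
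both graphs, and it can be replaced by a bound on degree sums. In
particular, Theorem \ref{main} also strengthens the $2$-connected case of
Zhang's degree sum theorem \cite{Zh}. It completes the characterization
sought in \cite{CLNZ}.

\begin{cor}
\label{char}
For a connected graph $S$ of order at least $3$, the following are
equivalent.
\begin{itemize}
\item[\normalfont i)] A $2$-connected claw-free graph $G$ is hamiltonian
whenever all endvertices of its induced copies of $S$ have degree at least
$\frac{|V(G)|-2}{3}$ in $G$.
\item[\normalfont ii)] $S\in\{P_3,P_4,P_5,P_6,Z_1,B,N,W\}$.
\end{itemize}
\end{cor}

Indeed, i) implies ii) by \cite[Proposition 1]{CLNZ}. For the converse, an
endvertex of an induced $P_6$ is also an endvertex of induced copies of
$P_3$, $P_4$ and $P_5$, so Theorem \ref{main} covers the paths and $W$. In
the same way, the theorem of \cite{CF} covers $N$, $B$ and $Z_1$.

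Section \ref{prelim} recalls Ryj\'a\v{c}ek's closure, which turns $G$ into
the line graph of a triangle-free graph $H$. In Section \ref{lemmas} we find
a subdivided claw in $H$ with no more edges between its legs than there are
edges disjoint from it. In Section \ref{proof} we return to $G$ and prove
Theorem \ref{main}. Small graphs need no separate treatment.

\section{Preliminaries}
\label{prelim}

All graphs are finite and simple, and undefined terms are as in \cite{Di}.
Let $H$ be a graph and $v\in V(H)$. We write $E_H(v)$ for the set of edges
incident with $v$. An edge $vv'$ is a \textit{pendant edge at $v$} if
$d_H(v')=1$. For disjoint sets $X,X'\subseteq V(H)$, the number of edges
between $X$ and $X'$ is denoted by $e_H(X,X')$. We say that $H$ is
\textit{essentially $2$-edge-connected} if it is connected and each of its
bridges has an end of degree one. This holds if $H$ has no isolated vertex
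and its line graph $L(H)$ is $2$-connected.

Let $G$ be claw-free, and let $z$ be a vertex whose neighborhood induces a
connected graph that is not complete. The \textit{local completion at $z$}
adds all missing edges inside $N_G(z)$. Repeating this operation for as long
as possible produces the \textit{closure} $\cl(G)$.

\begin{thm}[Ryj\'a\v{c}ek \cite{Ry}]
\label{Ry}
The closure of a claw-free graph $G$ is well defined, and $\cl(G)=L(H)$ for
some triangle-free graph $H$. The graphs $G$ and $\cl(G)$ are either both
hamiltonian or both non-hamiltonian.
\end{thm}

In this situation we identify $V(G)$ with $E(H)$. Note that disjoint edges
of $H$ are nonadjacent in $G$.

We identify a closed trail with the corresponding connected subgraph in
which all degrees are even. A single vertex counts as a closed trail. A
closed trail \textit{dominates} an edge if it contains at least one end of
that edge. A closed trail that dominates all edges is called a \textit{DCT}.

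\begin{thm}[Harary and Nash-Williams \cite{HN}]
\label{HN}
A graph $H$ with at least three edges has a DCT if and only if $L(H)$ is
hamiltonian.
\end{thm}

We also use the fact that $K_{3,3}$ minus an edge, denoted by $K_{3,3}^-$,
is collapsible in the sense of Catlin \cite{Ca}.

\begin{prop}[see {\cite[Section 3]{CF}}]
\label{K33}
Every subset of $V(K_{3,3}^-)$ of even size is the set of vertices of odd
degree in some connected spanning subgraph of $K_{3,3}^-$.
\end{prop}

\section{Lemmas}
\label{lemmas}

Our first lemma restates part of \cite[Lemma 2]{CLNZ} in terms of $H$. We
include its short proof, which undoes the local completions one at a time,
as is done for nets in \cite{BRF,CF}.

\begin{lm}
\label{region}
Let $G$ be a claw-free graph, let $H$ be a triangle-free graph with
$L(H)=\cl(G)$, and let $v\in V(H)$.
\begin{itemize}
\item[\normalfont i)] Any two members of $E_H(v)$ are joined by an induced
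path of $G$ whose inner vertices are pendant edges at $v$. In particular,
$G[E_H(v)]$ is connected.
\item[\normalfont ii)] If $e\in E_H(v)$ is not a pendant edge at $v$, then
the members of $N_G(e)\cap E_H(v)$ are pairwise adjacent in $G$.
\end{itemize}
\end{lm}

\begin{proof}
Let $G=G^0,G^1,\dots,G^l=\cl(G)$ be obtained by successive local
completions, and let $e,f\in E_H(v)$ be distinct. We show, for
$r=l,l-1,\dots,0$, that $G^r$ has an $e$--$f$ walk whose inner vertices are
pendant edges at $v$. For $r=l$ take the edge $ef$.

Suppose that such a walk in $G^r$ uses an edge $gg'$ that was added by the
completion at a vertex $z$ of $G^{r-1}$. Then $zgg'$ is a triangle of
$L(H)$, and so $z\in E_H(v)$, since $H$ is triangle-free. The neighborhood
of $z$ is complete in $G^r$, and local completions preserve this property.
Hence it is complete in $L(H)$, which means that $z$ is a pendant edge at
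$v$. Replacing each such edge $gg'$ by $gzg'$ gives the required walk in
$G^{r-1}$. For $r=0$, the vertex set of the walk contains an induced
$e$--$f$ path of $G$. This proves i).

For ii), let $e=vv'$. Applying i) at $v'$, we find a neighbor
$f\in E_H(v')$ of $e$ in $G$. Since $H$ is triangle-free, $f$ is disjoint
from every edge in $E_H(v)\setminus\{e\}$. Now ii) follows because $G$ is
claw-free.
\end{proof}

Let $e_1,\dots,e_m$ be the edges of a path $P$ of $H$, in order. Join each
$e_r$ to $e_{r+1}$ by a path as in Lemma \ref{region} i). The result is an
induced $e_1$--$e_m$ path of $G$. Its vertices are $e_1,\dots,e_m$ and
possibly some pendant edges at inner vertices of $P$. We call it a
\textit{lift} of $P$.

A \textit{subdivided claw} of $H$ is a union of three paths $xu_iw_i$
$(i=0,1,2)$, any two of which share only $x$. It need not be an induced
subgraph. Put $L_i=\{u_i,w_i\}$ and $U=\{x\}\cup L_0\cup L_1\cup L_2$. We
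call the subdivided claw \textit{good} if the following conditions hold.
\begin{itemize}
\item[(C1)] $e_H(L_0,L_1\cup L_2)=0$.
\item[(C2)] $e_H(L_1,L_2)\le|E(H-U)|$.
\item[(C3)] $H-x$ has a path from $L_0$ to $L_1\cup L_2$.
\item[(C4)] For each $i$ there are $j,k$ with $\{i,j,k\}=\{0,1,2\}$ and
$0\in\{i,j\}$, and a path $xu_jst$ of $H$ with $s,t\notin L_i$, such that
$t\ne u_k$ or $d_H(u_j)\ge3$.
\end{itemize}
The first two conditions will bound the degree sum, and the last two will
supply the induced subgraphs. In the next proof we study a closed trail that
dominates as many edges as possible. The same choice is used in \cite{CF}
for graphs with at most $14$ edges.

\begin{lm}
\label{good}
Every essentially $2$-edge-connected triangle-free graph $H$ without a DCT
has a good subdivided claw.
\end{lm}

\noindent\textit{Proof.}\quad
A good subdivided claw of an induced subgraph of $H$ is also good in $H$. So
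we may assume that no proper induced subgraph of $H$ satisfies the
hypothesis.

Let $T$ be a closed trail that dominates the maximum number of edges, and
let $K$ be a component of $H-V(T)$ that has an edge. Call a closed trail
\textit{better} if it meets $K$ and dominates every edge dominated by $T$.
Each vertex of $K$ lies on an edge of $K$, so there is no better trail.

Let $Y$ be the set of vertices of $T$ with a neighbor in $K$. By maximality,
$T$ is not a single vertex of degree one in $H$. Hence at least two edges
join $K$ to $T$. No vertex of $T$ has two neighbors in $K$, since we could
then add a cycle through $K$ to $T$. Therefore $|Y|\ge2$. For distinct
$y,y'\in Y$, we write $yKy'$ for a $y$--$y'$ path whose interior is nonempty
and lies in $K$.

Fix a traversal of $T$ and a vertex $x\in Y$. Choose an occurrence of $x$
after which $T$ reaches $Y\setminus\{x\}$ before it returns to $x$. Around
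this occurrence, write
\[
T=\cdots\, q^-\,q\,x\,p\,p^+\,p^{++}\cdots .
\]
If $p$ has a neighbor outside $V(T)$, let $p^*$ be such a neighbor.
Otherwise let $p^*=p^+$. Define $q^*$ in the same way from $q$ and $q^-$.
Then $p$ and $q$ are distinct and nonadjacent, and
$p^*,q^*\notin\{x,p,q\}$.

\begin{claim}
\label{away}
No edge of $T$ has both ends in $Y$, and $p,q,p^*,q^*\notin V(K)\cup Y$.
\end{claim}

\begin{proof}
An edge $yy'$ of $T$ with $y,y'\in Y$ could be replaced by $yKy'$, giving a
better trail. Thus $p,q\notin Y$, and hence $p^*,q^*\notin V(K)$. If
$p^*\in Y$, then $p^*=p^+$ and all neighbors of $p$ lie on $T$. Replacing
$xpp^+$ by $xKp^+$ then gives a better trail. The argument for $q^*$ is the
same.
\end{proof}

\begin{claim}
\label{square}
If $pq^*\in E(H)$, then $p$ has no neighbor in $Y\setminus\{x\}$. If
$qp^*\in E(H)$, then $q$ has no neighbor in $Y\setminus\{x\}$.
\end{claim}

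\begin{proof}
We prove the first statement; the proof of the second is symmetric. Suppose
that $pq^*,py\in E(H)$ with $y\in Y\setminus\{x\}$. Let $Z$ be the cycle
$xpyKx$, and let $F$ be the graph on $V(T)\cup V(Z)$ with edge set
$E(T)\bigtriangleup E(Z)$. All degrees of $F$ are even, and each component
of $F$ contains $x$ or $p$. Since $F$ is not a better trail, $x$ and $p$ lie
in different components. Note that $xq\in E(F)$.

If $q^*\notin V(T)$, then replacing the edge $xq$ of $F$ by the path
$xpq^*q$ gives a better trail. Hence $q^*=q^-$, and all neighbors of $q$ lie
on $T$. Now $F$ contains the path $xqq^-$, and so $pq^-\notin E(F)$. Let
$F'$ arise from $F$ by deleting $xq,qq^-$ and adding $xp,pq^-$. All degrees
of $F'$ are even.

Deleting the consecutive edges $q^-q$ and $qx$ from $T$ leaves an open trail
through all vertices of $V(T)\setminus\{q\}$. The graph $F'$ contains every
edge of this trail except possibly $py$, and it contains the path $pxKy$.
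Thus $F'$ is connected, except that $q$ may be isolated. As all neighbors of
$q$ lie on $T$, we again obtain a better trail.
\end{proof}

\begin{claim}
\label{legs}
There are distinct vertices $w_1\in N_H(p)$ and $w_2\in N_H(q)$ outside
$V(K)\cup Y$ with the following properties. If $pw_2\in E(H)$, then $p$ has
no neighbor in $Y\setminus\{x\}$. If $qw_1\in E(H)$, then $q$ has no
neighbor in $Y\setminus\{x\}$.
\end{claim}

\begin{proof}
If $p^*\ne q^*$, take $w_1=p^*$ and $w_2=q^*$, and apply Claims \ref{away}
and \ref{square}. So let $p^*=q^*=w$. By the same claims, neither $p$ nor
$q$ has a neighbor in $V(K)\cup Y$ other than $x$. If one of them has a
neighbor outside $\{x,w\}$, we use that neighbor for it and $w$ for the
other. It remains to exclude the case $N_H(p)=N_H(q)=\{x,w\}$.

In this case $w=p^+$. Follow $T$ from there to the first vertex
$y\in Y\setminus\{x\}$. This part of $T$ avoids $x$, by our choice of the
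occurrence of $x$. It also avoids $p$ and $q$, because every passage through
either of them uses an edge at $x$. Together with $yKx$, it shows that
$H-\{p,q\}$ has a $w$--$x$ path. So $x$ and $w$ lie on a common cycle of
$H-q$, and every bridge of $H-q$ is a bridge of $H$. Hence $H-q$ is
essentially $2$-edge-connected.

By the minimality of $H$, the graph $H-q$ has a DCT. It is not the single
vertex $p$, since $K$ has an edge. As it dominates $xp$ and $pw$, it
contains both $x$ and $w$. It is therefore a DCT of $H$, a contradiction.
\end{proof}

Put $u_1=p$ and $u_2=q$, and take $w_1,w_2$ from Claim \ref{legs}. Let $R$
be a longest path of the form $xKy$, over all $y\in Y\setminus\{x\}$. From
now on, $y$ denotes its last vertex. Let $u_0$ be the second vertex of $R$.
If $R$ has length at least $3$, let $w_0$ be its third vertex. Otherwise let
$w_0$ be any neighbor of $u_0$ in $K$; then $w_0$ has no neighbor on $T$, by
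the choice of $R$. The paths $xu_iw_i$ form a subdivided claw, and
\begin{equation}
\label{onR}
\text{every vertex of $L_0$ with a neighbor on $T$ lies on $R$.}
\end{equation}

Condition (C1) holds because $L_0\subseteq V(K)$, while $L_1\cup L_2$ is
disjoint from $V(K)\cup Y$. Condition (C3) follows from our choice of the
occurrence of $x$. Note also that $y\notin U$. The vertex $y$ has at least
two neighbors along $T$. These are pairwise nonadjacent, and none of them is
$x$, by Claim \ref{away}.

\begin{claim}
Condition {\normalfont(C4)} holds.
\end{claim}

\begin{proof}
First let $i\in\{1,2\}$, and take $j=0$. If $R$ has length at least $3$, its
first three edges form the required path. Otherwise $R=xu_0y$ and
$d_H(u_0)\ge3$. Some neighbor $t$ of $y$ along $T$ is not in $L_i$, and we
take $xu_0yt$.

Now let $i=0$. The path $xpp^+p^{++}$ avoids $L_0$, and it works with $j=1$
unless $p^{++}=q$ and $d_H(p)=2$. In that case $w_1=p^+$, so $q$ is adjacent
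to $x$, $w_1$ and $w_2$. Then $xqp^+p$ works with $j=2$.
\end{proof}

\begin{claim}
Condition {\normalfont(C2)} holds.
\end{claim}

\begin{proof}
Suppose that $|E(H-U)|<e_H(L_1,L_2)$. Since $H$ is triangle-free, the only
possible edges between $L_1$ and $L_2$ are $w_1w_2$, $pw_2$ and $qw_1$, and
the first of these excludes the other two. We show that every edge of $H-U$
is incident with $y$, and that $H$ has an $x$--$y$ path $R'$ whose set of
inner vertices is $L_1\cup L_2$. Up to symmetry, there are three cases.

\medskip\noindent
\textbf{Case 1.}\quad The only edge between $L_1$ and $L_2$ is $w_1w_2$.

Then $H-U$ has no edge, so $y$ has two nonadjacent neighbors in
$L_1\cup L_2$. One of them is $p$ or $q$, say $q$. Take $R'=xpw_1w_2qy$.

\medskip\noindent
\textbf{Case 2.}\quad The only edge between $L_1$ and $L_2$ is $pw_2$.

Again $H-U$ has no edge, and $y$ has two nonadjacent neighbors in
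$L_1\cup L_2$. Neither is $p$, by Claim \ref{legs}, so one of them is $w_1$.
Take $R'=xqw_2pw_1y$.

\medskip\noindent
\textbf{Case 3.}\quad Both $pw_2$ and $qw_1$ are edges.

Suppose that $y$ is adjacent to both $w_1$ and $w_2$. Then $H$ contains a
copy $J$ of $K_{3,3}^-$ with parts $\{p,q,y\}$ and $\{x,w_1,w_2\}$. Every
vertex of odd degree in $(T-E(J))\cup R$ lies in $J$. By Proposition
\ref{K33}, adding a suitable connected spanning subgraph of $J$ makes all
degrees even. This gives a closed trail through $V(T)\cup V(R)$, a
contradiction.

By Claim \ref{legs}, it follows that $y$ has at most one neighbor in
$L_1\cup L_2$, and that such a neighbor is $w_1$ or $w_2$. Since
$|E(H-U)|\le1$, one edge of $T$ at $y$ is the only edge of $H-U$, and
another joins $y$ to $w_1$, say. Take $R'=xpw_2qw_1y$.

\medskip
In each case, the cycle $R\cup R'$ dominates all edges of $H-U$ and all
edges meeting $\{x\}\cup L_1\cup L_2$. By \eqref{onR}, it also dominates all
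edges between $L_0$ and $T$. Thus it is a better trail, a contradiction.
\end{proof}

This completes the proof of Lemma \ref{good}.\qed

\section{Proof of the main theorem}
\label{proof}

Let $G$ be as in Theorem \ref{main}. By Theorem \ref{Ry}, we have
$\cl(G)=L(H)$ for a triangle-free graph $H$ without isolated vertices. This
graph is essentially $2$-edge-connected, and it has no DCT by Theorems
\ref{Ry} and \ref{HN}. Take a good subdivided claw of $H$, given by Lemma
\ref{good}, and put
\[
a_i=xu_i,\qquad c_i=u_iw_i\qquad(i=0,1,2).
\]
These are vertices of $G$.

We may assume that $a_ic_i\in E(G)$ for each $i$. Indeed, if this fails,
then by Lemma \ref{region} i) the vertex $a_i$ is adjacent in $G$ to a
pendant edge $u_iw_i'$ at $u_i$. Since $u_i$ is the only neighbor of $w_i'$,
replacing $w_i$ by $w_i'$ preserves (C1)--(C4).

The vertices $c_0,c_1,c_2$ are pairwise nonadjacent in $G$. Since $H$ is
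triangle-free, $a_i$ is the only neighbor of $c_i$ in $E_H(x)$. By Lemma
\ref{region} i), there is a set $A$ with
$\{a_0,a_1,a_2\}\subseteq A\subseteq E_H(x)$ such that $G[A]$ is connected.
Choose $A$ of minimum size, and let $D=G[A\cup\{c_0,c_1,c_2\}]$.

\begin{claim}
\label{shape}
The graph $D$ is the union of a triangle $z_0z_1z_2$ and three disjoint
paths $Q_0,Q_1,Q_2$ of positive length, where $Q_i$ joins $z_i$ to $c_i$.
\end{claim}

\begin{proof}
Let $P$ be a shortest $c_0$--$c_1$ path in $D$. Let $P'$ be a shortest path
in $D$ from $c_2$ to $P$, and let $z_2$ be its last vertex outside $P$. The
minimality of $A$ gives $V(D)=V(P)\cup V(P')$. Among the vertices outside
$P$, only $z_2$ has neighbors on $P$, and these are inner vertices of $P$.

If $z_2$ had just one neighbor on $P$, that neighbor would be the center of
an induced claw. So it has at least two, and $z_2\ne c_2$. Two nonadjacent
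neighbors on $P$, together with the predecessor of $z_2$ on $P'$, would give
an induced claw with center $z_2$. Hence $z_2$ has exactly two neighbors on
$P$, and they are consecutive.
\end{proof}

The neighbor of $c_i$ on $Q_i$ is $a_i$. Every other member of $A$ has two
nonadjacent neighbors in $A$. Thus, by Lemma \ref{region} ii),
\begin{equation}
\label{pendant}
\text{every member of $A\setminus\{a_0,a_1,a_2\}$ is a pendant edge at $x$.}
\end{equation}
If $Q_i$ has length one, let $v_i=c_i$. Otherwise let $v_i$ be the vertex of
$Q_i$ at distance two from $z_i$. The vertices $v_0,v_1,v_2$ are pairwise
nonadjacent. We verify that they have the other required properties.

\begin{claim}
$d_G(v_0)+d_G(v_1)+d_G(v_2)\le n-3$.
\end{claim}

\begin{proof}
Let $M_i=N_G(v_i)\cup\{v_i\}$. By \eqref{pendant}, every member of $M_i$ is
an edge of $H$ meeting $\{x\}\cup L_i$. In particular, no edge of $H-U$
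belongs to any $M_i$.

Let $g\in M_i\cap M_j$ with $i\ne j$. Then $g$ is a common neighbor of $v_i$
and $v_j$, and $g\notin V(D)$ by Claim \ref{shape}. Suppose that
$g\in E_H(x)$. Then $g$ is adjacent to neither $c_i$ nor $c_j$, so
$v_i,v_j\in A$. Add $g$ to $A$, and delete the two vertices that precede
$v_i$ on $Q_i$. The new set contains $a_0,a_1,a_2$ and induces a connected
graph, contrary to the minimality of $A$.

Hence $g\notin E_H(x)$, and so $g$ joins $L_i$ to $L_j$ in $H$. By (C1), we
have $\{i,j\}=\{1,2\}$. Therefore (C2) yields
\[
|M_0|+|M_1|+|M_2|\le n-|E(H-U)|+e_H(L_1,L_2)\le n. \qedhere
\]
\end{proof}

For the last two claims, fix $i\in\{0,1,2\}$, and take $j$, $k$ and the path
$xu_jst$ from (C4). Let $a_j,g,g'$ be the first three vertices of a lift of
this path. Each of $g$ and $g'$ is $u_js$, $st$, or a pendant edge at $u_j$
or at $s$. Consequently,
\begin{equation}
\label{avoid}
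\text{neither $g$ nor $g'$ meets $\{x\}\cup L_i$ in $H$.}
\end{equation}

\begin{claim}
The vertex $v_i$ is an endvertex of an induced $P_6$ in $G$.
\end{claim}

\begin{proof}
It suffices to find an induced path that starts at $v_i$ and has at least
six vertices.

Suppose first that $v_i\ne c_i$. Follow $Q_i$ from $v_i$ to $z_i$, pass to
$z_j$, follow $Q_j$ to $a_j$, and continue with $g$ and $g'$. This path has
at least six vertices. It is induced by Claim \ref{shape}, \eqref{pendant}
and \eqref{avoid}.

Now let $v_i=c_i$. By (C3), there is a path $P$ in $H-x$ from $L_0$ to
$L_m$, for some $m\in\{1,2\}$, with no inner vertex in $U$. Its length is at
least two, by (C1). Traverse the edge $c_0$ so as to arrive at the first
vertex of $P$, and follow $P$. Move to $u_m$ if $P$ ends at $w_m$, and
finish with $u_mxu_{3-m}w_{3-m}$. This is a path of $H$ with at least six
edges, whose first edge is $c_0$ and whose last edge is $c_{3-m}$.
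Interchanging the roles of $L_0$ and $L_m$ gives such a path with first edge
$c_m$. A lift of one of these two paths has $c_i$ as an end, as required.
\end{proof}

\begin{claim}
The vertex $v_i$ is an endvertex of an induced $W$ in $G$.
\end{claim}

\begin{proof}
If $Q_i$ has length at least two, take the triangle $z_0z_1z_2$, the first
two edges of $Q_i$ and the first edge of another path $Q_m$. If $Q_i$ has
length one and some $Q_m$ is longer, take the triangle, $Q_i$ and the first
two edges of $Q_m$. In both cases we obtain an induced $W$ with endvertex
$v_i$. So assume that all three paths have length one. Then $a_0a_1a_2$ is a
triangle of $G$ and $v_i=c_i$.

Since $H$ is triangle-free, we have $s\ne u_k$. Hence $g$ does not meet
$u_k$. If $g'$ does not meet $u_k$ either, then \eqref{avoid} shows that
$\{a_0,a_1,a_2,c_i,g,g'\}$ induces a copy of $W$ with endvertices $c_i$ and
$g'$.

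We may therefore assume that $g'=st$ and $t=u_k$. Then $g=u_js$, and
$d_H(u_j)\ge3$ by (C4). Since $G[E_H(u_j)]$ is connected, some
$h\in E_H(u_j)\setminus\{a_j,g\}$ is adjacent in $G$ to $a_j$ or to $g$.
Neither $a_j$ nor $g$ is a pendant edge, so $h$ is adjacent to both, by
Lemma \ref{region} ii).

The edge $h$ of $H$ is disjoint from $g'$, because $H$ is triangle-free. It
does not meet $x$, and it does not meet $L_i$, by (C1) and the fact that
$0\in\{i,j\}$. Together with \eqref{avoid}, this shows that the triangle
$a_jgh$, the edge $gg'$ and the path $a_ja_ic_i$ form an induced $W$ in $G$.
One of its endvertices is $c_i$.
\end{proof}

This completes the proof of Theorem \ref{main}.\qed

\end{document}
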